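\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hamil}{\mathbb{H}}
\newcommand{\Octoni}{\mathbb{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ric}{\mathit{Ric}\,}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ru}{\underline{r}}
\newcommand{\sphi}{{*\phi}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\LARGE\bf One identity for the $G_2$ sphere\\[2mm] over a 4-manifold}

\vspace{8mm}
Claude. Autonomous unpublished manuscript

\vspace{8mm}
{\small\bf Abstract}
\end{center}

\begin{small}
We give a short proof of the theorem of Albuquerque and Salavessa on the
canonical $G_2$ structure $\phi$ of the unit tangent bundle of an oriented
Riemannian 4-manifold $M$: it is never calibrated, and it is co-calibrated
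exactly when $M$ is Einstein. The Leibniz rule shows that $\sphi$ is exact up
to a multiple of the volume form of $M$, with a coefficient given by the Ricci
curvature. This identity is the formula for $\dx\phi$, and $\dx^2=0$ turns it
into the formula for $\dx\sphi$. The proof that $\dx\phi\neq0$ involves no
curvature.
\end{small}

\section{Introduction}

The group $G_2=\mathrm{Aut}(\Octoni)$ entered Riemannian geometry through
M.~Berger's classification of holonomy groups. Metrics with this holonomy were
later produced by R.~Bryant, by Bryant and S.~Salamon and, on compact
manifolds, by D.~Joyce (see \cite{Joy}). They come from a 3-form $\phi$ which
is both calibrated, $\dx\phi=0$, and co-calibrated, $\dx\sphi=0$. Each
condition is also of interest alone, and defines one of the classes of
M.~Fern\'andez and A.~Gray, \cite{FerGray}.

In \cite{AlbSal}, R.~Albuquerque and I.~Salavessa found a canonical $G_2$
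structure on the unit tangent bundle $S_M$ of every oriented Riemannian
4-manifold $M$. They computed $\dx\phi$ and $\dx\sphi$, and concluded that the
first is never zero and that the second is zero precisely when $M$ is Einstein.
Their proof determines the Levi-Civita connection of $S_M$, develops a calculus
of contractions to differentiate the components of $\phi$ and $\sphi$
covariantly, and then skew-symmetrises. The formula for $\dx\phi$ in the
original version lacks one term, cf.\ \cite{Erratum,Alb10}; we prove the
corrected one.

Albuquerque has returned to the theorem several times. In \cite{Alb10} it is
proved again by the same method, allowing connections with torsion. In
\cite{Alb19}, the closest work to ours, the forms involved are placed in a
family defined in all dimensions and the whole family is differentiated. The
formula behind the Einstein criterion still receives a computation of its own.
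The recent \cite{Alb26} obtains a similar criterion for related calibrations.
We have seen only excerpts of that article, so our comparison does not cover
its proofs.

The present note deduces both formulae from the single identity
\begin{equation}\label{intro}
 2\,\sphi\ =\ \dx(\phi-\alpha)+(2-\ru)\,\vol ,
\end{equation}
where $\alpha$ is the volume form of the fibres, $\vol$ is the pull-back of
that of $M$, and $\ru(u)$ is the Ricci curvature in the direction $u$. Solved
for $\dx\phi$, it is the first formula. Differentiated, it says that $\sphi$ is
closed exactly when $\ru$ is constant on each fibre, which is the Einstein
condition. So the separate computation of $\dx\sphi$ is not needed. Nor do we
need a connection on $TS_M$ or the calculus of contractions, because
(\ref{intro}) comes from differentiating one monomial in a suitable frame.

Several ingredients are borrowed. The structure and the notation are from
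\cite{AlbSal}, and the formulae of proposition \ref{derivatives} are known,
\cite{Alb10}. Differentiating invariant forms on a sphere bundle with Cartan's
equations, while discarding the connection forms of $u^\perp$, is a device of
S.-S.~Chern, \cite{Chern}. In \cite{Alb18}, which also reproves the structure
equations over bases of dimension 2 and 3, the analogue of our formula for
$\dx\alpha_2$ is differentiated once more, with the Einstein formula already at
hand, to get a relation involving $\dx\ru$. We use this step in the opposite
direction. Finally, $\dx\phi\neq0$ is proved in \cite{Alb13} by wedging the
computed $\dx\phi$ with the contact form and its derivative and applying the
Bianchi identity. We wedge before differentiating, so that no curvature
appears. All that we need from these papers is proved below.

\section{Moving frames on the sphere bundle}

\subsection{Recalling the Sasaki metric}

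Let $(M,\langle\,,\,\rangle)$ be a connected oriented Riemannian 4-manifold,
with Levi-Civita connection $\nabla$, curvature
$R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and Ricci tensor
$r(X,Y)=\mathrm{Tr}(Z\mapsto R_{Z,X}Y)=\langle\ric X,Y\rangle$. Let
$f:S_M\to M$ be the bundle of unit tangent vectors. We also write $\nabla$ for
the pull-back connection on $f^*TM$, and $U$ for the tautological section
$U_u=u$.

If $X\in T_uS_M$ is the velocity of a curve $u(t)$, then $X^h=\dx f(X)$ is the
velocity of its projection and $X^v=\nabla_XU\in u^\perp$ is the covariant
derivative of $u(t)$. For a curve inside one fibre, $X^v$ is the ordinary
derivative in the vector space $T_{f(u)}M$. Hence
\begin{equation}\label{split}
 T_uS_M\longrightarrow u^\perp\oplus T_{f(u)}M,\qquad X\longmapsto(X^v,X^h)
\end{equation}
is injective, and so an isomorphism. The Sasaki metric on $S_M$ is the one
which makes it an isometry.

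\subsection{Adapted frames and their structure equations}

Call a local oriented orthonormal frame $e_0,e_1,e_2,e_3$ of $f^*TM$
\emph{adapted} if $e_0=U$. Throughout, $a,b,c\in\{0,1,2,3\}$ and
$i,j,k\in\{1,2,3\}$. The 1-forms
\[ e^a(X)=\langle X^h,e_a\rangle,\qquad \eta^i(X)=\langle X^v,e_i\rangle \]
are an orthonormal coframe of $S_M$ (in \cite{AlbSal}, $\eta^i$ is called
$e^{i+3}$). We abbreviate $e^{ab}=e^a\wedge e^b$,
$\eta^{jk}=\eta^j\wedge\eta^k$, and so on. As in \cite{AlbSal}, we orient $S_M$
by $e^{0123}\wedge\eta^{123}$.

The connection forms $\omega^a_b=\langle\nabla e_b,e_a\rangle$ are skew in
$a,b$, and $\omega^i_0=\eta^i$. The curvature forms
$\calR^{ba}(X,Y)=\langle R_{X^h,Y^h}e_b,e_a\rangle$ involve only
$e^0,\dots,e^3$. An adapted frame is a local map from $S_M$ to the orthonormal
frame bundle of $M$, and Cartan's equations (\cite[Chapter III]{KN}) pull back
under it to
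\begin{equation}\label{cartan}
 \dx e^a=-\sum_b\omega^a_b\wedge e^b,\qquad
 \dx\omega^a_b=\calR^{ba}-\sum_c\omega^a_c\wedge\omega^c_b .
\end{equation}

\begin{prop}\label{frame}
Around each $u\in S_M$ there is an adapted frame such that, at the point $u$,
\begin{equation}\label{rules}
 \dx e^0=-\sum_i e^i\wedge\eta^i,\qquad \dx e^i=e^0\wedge\eta^i,\qquad
 \dx\eta^i=\calR^{0i}.
\end{equation}
\end{prop}
\begin{proof}
The $\omega^i_j$ are the forms of the metric connection induced on $U^\perp$ by
orthogonal projection. Choose $e_1,e_2,e_3$ at $u$ and extend them by parallel
transport for this connection along the rays of a chart centred at $u$. Then
$\omega^i_j=0$ at $u$, and (\ref{cartan}) reduces to (\ref{rules}).
\end{proof}

\section{The $G_2$ structure and its derivatives}

\subsection{The octonionic 3-form}

From now on $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $\sum$ denotes
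the sum over the three of them.

An adapted frame makes $T_{f(u)}M$ a quaternion algebra, with unit $e_0=u$ and
$e_ie_j=e_k$. The product does not depend on the frame, since
$SO(3)=\mathrm{Aut}(\Hamil)$. The Cayley--Dickson rule
$(p,q)(s,t)=(ps-\bar tq,\ tp+q\bar s)$ then makes two copies of $T_{f(u)}M$ an
octonion algebra, whose imaginary part is $T_uS_M$ by (\ref{split}). On the
imaginary octonions, $\langle XY,Z\rangle$ is an alternating form with
stabiliser $G_2$, \cite{HarLaw}. Thus $\phi(X,Y,Z)=\langle XY,Z\rangle$ is a
$G_2$ structure on $S_M$ compatible with the Sasaki metric. It is the structure
of \cite{AlbSal}.

Among any three vectors of the basis $(e_i,0),(0,e_a)$, two lie in the same
summand. So $\phi$ is determined by the products
\begin{gather*}
 (e_i,0)(e_j,0)=(e_k,0),\\
 (0,e_0)(0,e_i)=(e_i,0),\qquad (0,e_j)(0,e_k)=-(e_i,0),
\end{gather*}
and we read off
\begin{equation}\label{phi}
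 \phi=\eta^{123}+\sum(e^{0i}-e^{jk})\wedge\eta^i
     =\alpha+\mu\wedge\beta-\alpha_2 .
\end{equation}
Here, and below,
\begin{gather*}
 \mu=e^0,\qquad \beta=\sum e^i\wedge\eta^i,\qquad
 \vol=e^{0123}=f^*\mathrm{Vol}_M,\\
 \alpha=\eta^{123},\qquad \alpha_1=\sum e^i\wedge\eta^{jk},\qquad
 \alpha_2=\sum e^{jk}\wedge\eta^i .
\end{gather*}
A change of adapted frame fixes $e^0$ and rotates the triples $(e^i)$,
$(\eta^i)$ and $(\calR^{0i})$ by the same matrix of $SO(3)$. Their scalar and
triple products are unchanged, so all the forms above are globally defined, and
so is $\sum\calR^{0i}\wedge\eta^{jk}$. On a fibre the $e^a$ vanish and $\phi$
restricts to the volume form $\alpha$; that is, the fibres are associative.

\begin{prop}[algebraic relations]\label{algebra}
We have
\begin{equation}\label{star}
 \sphi=\vol-\tfrac12\beta^2-\mu\wedge\alpha_1,\qquad\quad
 \beta\wedge\phi=\mu\wedge\beta^2 .
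\end{equation}
\end{prop}
\begin{proof}
For the first relation, apply to (\ref{phi}) the equalities
\[ *\eta^{123}=e^{0123},\qquad *(e^{0i}\wedge\eta^i)=e^{jk}\wedge\eta^{jk},
   \qquad *(e^{jk}\wedge\eta^i)=e^{0i}\wedge\eta^{jk}, \]
and note that $\beta^2=-2\sum e^{jk}\wedge\eta^{jk}$. For the second, each
monomial of $\alpha$ or $\alpha_2$ contains $e^i$ or $\eta^i$ for every $i$, so
$\beta\wedge\alpha=\beta\wedge\alpha_2=0$.
\end{proof}

\subsection{Calibration and co-calibration}

Let $\ru$ be the function $\ru(u)=r(u,u)$ on $S_M$.

\begin{prop}\label{derivatives}
We have
\[ \dx\mu=-\beta,\qquad \dx\alpha=\sum\calR^{0i}\wedge\eta^{jk},\qquad
   \dx\alpha_2=2\mu\wedge\alpha_1-\ru\,\vol . \]
\end{prop}
\begin{proof}
All terms are independent of the frame, so at each point we may use
(\ref{rules}). The first two formulae are then immediate. For the third,
\begin{align*}
 \dx(e^{jk}\wedge\eta^i)
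 &=e^0\wedge\eta^j\wedge e^k\wedge\eta^i-e^j\wedge e^0\wedge\eta^k\wedge\eta^i
   +e^{jk}\wedge\calR^{0i}\\
 &=\mu\wedge(e^k\wedge\eta^{ij}+e^j\wedge\eta^{ki})
   -\langle R_{e_i,e_0}e_0,e_i\rangle\,\vol ,
\end{align*}
because only the $e^{0i}$ component of $\calR^{0i}$ survives the product with
$e^{jk}$. Now take the cyclic sum.
\end{proof}

\begin{teo}\label{main}
For every oriented Riemannian 4-manifold $M$,
\begin{equation}\label{key}
 2\,\sphi=\dx(\phi-\alpha)+(2-\ru)\,\vol .
\end{equation}
Equivalently, in any adapted frame,
\begin{equation}\label{dphi}
 \dx\phi=\sum\calR^{0i}\wedge\eta^{jk}-\beta^2-2\mu\wedge\alpha_1+\ru\,\vol .
\end{equation}
\end{teo}
\begin{proof}
Since $\beta=-\dx\mu$ is closed, proposition \ref{derivatives} gives
\[ \dx(\phi-\alpha)=\dx(\mu\wedge\beta-\alpha_2)
   =-\beta^2-2\mu\wedge\alpha_1+\ru\,\vol . \]
By (\ref{star}) the right hand side is $2\,\sphi+(\ru-2)\,\vol$, which proves
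(\ref{key}). Adding $\dx\alpha$ to it proves (\ref{dphi}).
\end{proof}

The term $-2\mu\wedge\alpha_1$ of (\ref{dphi}) is the one missing from the
original statement. It is present even for $M=\R^4$, where it is checked in
coordinates in \cite{Alb10}.

\begin{coro}\label{never}
The form $\dx\phi$ vanishes at no point. In particular, $\phi$ is never
calibrated and never parallel.
\end{coro}
\begin{proof}
Differentiating $\beta\wedge\phi=\mu\wedge\beta^2$ gives
$\beta\wedge\dx\phi=-\beta^3=6\,e^{123}\wedge\eta^{123}$, which has no zeros.
A parallel form would be closed.
\end{proof}

Let $(\ric U)^\flat$ denote the 1-form $X\mapsto r(U,X^v)$ on $S_M$.

\begin{coro}\label{einstein}
We have
\begin{equation}\label{dstar}
 \dx\sphi=-\tfrac12\,\vol\wedge\dx\ru=-\vol\wedge(\ric U)^\flat .
\end{equation}
The structure is co-calibrated if, and only if, $M$ is Einstein.
\end{coro}
\begin{proof}
The first equality is the exterior derivative of (\ref{key}), since $\vol$ is
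closed. The product of $\vol$ with a 1-form depends only on the restriction of
that form to the fibres, and vanishes exactly when the restriction does. On a
fibre, $\ru$ is the quadratic form of the symmetric tensor $r$, so its
differential there is $2(\ric U)^\flat$. This gives the second equality.

It also follows that $\dx\sphi=0$ if, and only if, $\ru$ is constant on each
sphere $f^{-1}(x)$. By polarisation this means $r=\lambda\langle\,,\,\rangle$
for a function $\lambda$ on $M$. That is the Einstein condition, since Schur's
lemma says that such a $\lambda$ is constant on a connected manifold of
dimension at least 3 (\cite[1.97]{Besse}).
\end{proof}

This completes the proof of the theorem of Albuquerque and Salavessa.

\subsection{The constant curvature and Einstein cases}

If $M$ has constant sectional curvature $C$, then $\calR^{0i}=-Ce^{0i}$ and
$\ru=3C$, so (\ref{dphi}) gives
\[ *\dx\phi=3C\alpha+2\mu\wedge\beta-(C+2)\alpha_2 . \]
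As $\dx\sphi=0$, the only torsion forms are $\tau_0$ and $\tau_3$, defined by
$*\dx\phi=\tau_0\phi+\tau_3$ with $\tau_3\perp\phi$. From $|\phi|^2=7$ we get
$\tau_0=\frac67(C+2)$, in agreement with \cite{Alb13}, and hence
\[ \tau_3=(3C-\tau_0)\alpha+(2-\tau_0)\mu\wedge\beta-(C+2-\tau_0)\alpha_2 . \]

For a general Einstein base, (\ref{key}) also gives the cohomology class of the
closed form $\sphi$.

\begin{prop}
If $r=\lambda\langle\,,\,\rangle$, then $[\sphi]=(1-\frac{\lambda}{2})[\vol]$
in $H^4(S_M;\R)$. Unless $M$ is compact and flat, this class is zero and $S_M$
has no closed coassociative submanifold.
\end{prop}
\begin{proof}
The formula is (\ref{key}). If $M$ is not compact, then $H^4(M;\R)=0$. If $M$
is compact and not flat, then $\chi(M)>0$ by Berger's theorem on Einstein
4-manifolds (\cite[6.32]{Besse}), so $[\mathrm{Vol}_M]$ is a multiple of the
Euler class of $TM$. The pull-back of this class is zero because $U$ has no
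zeros. In both cases $\sphi$ is exact. By Stokes' theorem it cannot restrict to
the volume form of a closed submanifold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb10} R.~Albuquerque, \emph{On the $G_2$ bundle of a Riemannian
4-manifold}, J. Geom. Phys. 60 (2010), 924--939; arXiv:0808.1714.

\bibitem{Alb13} R.~Albuquerque, \emph{Variations of gwistor space}, Port. Math.
70 (2013), 145--160; arXiv:1107.5358.

\bibitem{Alb18} R.~Albuquerque, \emph{A fundamental differential system of
3-dimensional Riemannian geometry}, arXiv:1504.04659.

\bibitem{Alb19} R.~Albuquerque, \emph{A fundamental differential system of
Riemannian geometry}, Rev. Mat. Iberoam. 35 (2019), 2221--2250;
arXiv:1112.3213.

\bibitem{Alb26} R.~Albuquerque, \emph{Calibrations close to $G_2$-twistor
space}, arXiv:2610.28980.

\bibitem{AlbSal} R.~Albuquerque and I.~M.~C.~Salavessa, \emph{The $G_2$ sphere
over a 4-manifold}, arXiv:math/0608282; published as \emph{The $G_2$ sphere of
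a 4-manifold}, Monatsh. Math. 158 (2009), 335--348.

\bibitem{Erratum} R.~Albuquerque and I.~M.~C.~Salavessa, \emph{Erratum to: The
$G_2$ sphere of a 4-manifold}, Monatsh. Math. 160 (2010), 109--110.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{Chern} S.-S.~Chern, \emph{A simple intrinsic proof of the
Gauss--Bonnet formula for closed Riemannian manifolds}, Ann. of Math. 45
(1944), 747--752.

\bibitem{FerGray} M.~Fern\'andez and A.~Gray, \emph{Riemannian manifolds with
structure group $G_2$}, Ann. Mat. Pura Appl. 132 (1982), 19--45.

\bibitem{HarLaw} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta
Math. 148 (1982), 47--157.

\bibitem{Joy} D.~Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford
University Press, 2000.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential
Geometry}, Vol.~I, Interscience, 1963.

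\end{thebibliography}

\end{document}
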